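\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\git}{/\!\!/}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\tH}{\widetilde{\mathrm{H}}}
\DeclareMathOperator{\codim}{codim}
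\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Minimal cardinality of separating sets]{Minimal cardinality of separating sets \protect\\ for tensors, binary forms and matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  An invariant algebra of dimension $d$ always contains a separating set with $2d+1$ elements. We prove that the factor two cannot be lowered in the classical situations. For any space $V$ of tensors, or of families of tensors, of order at most $n$ in 2D or in 3D, the least number of isotropic or hemitropic polynomial invariants which separate the closed complex orbits is $2\dim V-\nu+O(\log^{2}n)$, where $\nu$ is the number of scalar components of $V$. It lies between $2n-9$ and $2n-3$ for a binary form of degree $n$, and it is $(2p^{2}-1)m+O_{p}(1)$ for $m$ matrices of size $p$ under conjugation. The proofs combine a Lefschetz theorem for quotients of self-dual representations with Smith theory. For the weaker notion of a functional basis, where only real orbits are separated, we show that fabric tensors require at least $(3/2-o(1))\dim V$ continuous isotropic invariants.
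\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Two constitutive tensors model the same material when they lie in the same orbit of the orthogonal group, and invariants are the usual means to test this. An \emph{integrity basis} provides such a test~\cite{WP1964}, but a long one. Desmorat, Olive, Auffray, Desmorat and Kolev~\cite{DOADK} have given a method to compute minimal integrity bases for all 2D tensors. They find $211$ hemitropic invariants for the totally symmetric tensor of order twelve, which has only $13$ components. For binary forms, which govern the 3D case, the size of a minimal integrity basis grows faster than any power of the degree~\cite{Kad2011}.

It is pointed out in~\cite{DOADK} that a \emph{separating set}, which only has to distinguish the orbits, should be smaller and more relevant in applications. This raises the question of how small it can be. There are two versions of the question. In invariant theory, a separating set has to distinguish the closed orbits of the complexified representation~\cite{DK2015}. In mechanics, a \emph{functional basis} has to distinguish the real orbits. In both versions, if $d$ is the dimension of the orbit space, at least $d$ invariants are needed and $2d+1$ are enough~\cite{Duf2008,DK2015,DG2025}.

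The known lower bounds in the complex version come from an idea of Dufresne~\cite{Duf2009}: a separating set with $N$ elements provides $N$ equations for the variety of pairs of points that no invariant distinguishes. Dufresne and Jeffries applied local cohomology to this variety, for finite groups~\cite{DJ2015} and for tori~\cite{DJ2016}. They reach values close to $2d$ in special cases, such as cones over Segre--Veronese varieties. For non-abelian connected groups, the closest results known to us are due to Elmer~\cite{Elm2022,Elm2025}, who studied the irreducible components of this variety for matrix invariants. For $m$ matrices of size two, where $d=4m-3$, he proved that $5m-5$ invariants are needed.

The aim of this paper is to determine the minimal cardinality of a separating set, up to a small additive error, in the three classical settings.
\begin{itemize}
  \item For any space $V$ of (families of) 2D or 3D tensors of order at most $n$, with $\nu$ scalar components, it is $2\dim V-\nu+O(\log^{2}n)$. The error does not depend on the number of tensors. For $\SO(2)$, our two bounds differ by $3$.
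  \item For a binary form of degree $n\ge3$, it lies between $2n-9$ and $2n-3$.
  \item For $m$ matrices of size $p$, it is $(2p^{2}-1)m+O_{p}(1)$. For $p=2$, this is $7m+O(1)$.
\end{itemize}
Thus, once the scalar components are set aside, generic linear combinations of an integrity basis are essentially optimal. For real functional bases our answer is not sharp. We prove that, for fabric tensors, the factor lies between $3/2$ and $2$.

The method has two steps. We first show that a small separating set forces a compact space, made of pairs of equivalent vectors, to have no cohomology in low degrees. This is a statement of Lefschetz type, in the line of~\cite{Bar1970,Ham1971,GM1988}. We then produce a cohomology class of low degree on this space, either from a characteristic class or from a fixed point theorem. For finite groups, the space is a variant of Brown's coset poset~\cite{Bro2000}, and the idea of applying Smith theory to two-sided translations of that poset is due to Shareshian and Woodroofe~\cite{SW2016}.

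The paper is organized as follows. Definitions and classical tools are gathered in Section~\ref{sec:separating-sets}. The Lefschetz theorem is proved in Section~\ref{sec:lefschetz}. The main results, Theorems~\ref{thm:circle} and~\ref{thm:smith}, are in Section~\ref{sec:lower-bounds}, and they are applied in Section~\ref{sec:applications}. Real functional bases are treated in Section~\ref{sec:real}. A technical lemma is proved in Appendix~\ref{sec:proofs}.

\section{Invariant algebras and separating sets}
\label{sec:separating-sets}

Throughout, $K$ is a compact Lie group of dimension $g$, possibly disconnected, and $G=K^{\CC}$ is its complexification, with Lie algebra $\mathfrak{g}$. Representations are finite-dimensional and carry a $K$-invariant inner product. Real ones are denoted by $V,W$ and complex ones by $X,Y$. We write $S(V)$ for the unit sphere, $V^{H}$ for the vectors fixed by a subgroup $H$, and $K_{v}$ for the isotropy group of $v$.

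A complex representation is \emph{self-dual} if it is isomorphic to its dual. This holds for the complexification of any real representation of $K$, and for every representation of $\SL(2,\CC)$. We denote by $\pi:X\to X\git G$ the quotient map defined by the invariant algebra $\CC[X]^{G}$, and by $\cN(X)=\pi^{-1}(\pi(0))$ the null cone. Each fibre of $\pi$ contains exactly one closed orbit.

\subsection{Separating sets}

\begin{defn}
  A finite set of polynomial invariants $I_{1},\dotsc,I_{N}$ of $X$ is \emph{separating} if the equalities $I_{k}(x)=I_{k}(y)$, for $1\le k\le N$, imply $\pi(x)=\pi(y)$. The $I_{k}$ need not be homogeneous. The least possible $N$ is denoted by $\gamma(X)$. For a real representation, we set $\gamma(V):=\gamma(V\otimes\CC)$.
\end{defn}

\begin{defn}
  A \emph{functional basis} of a real representation $V$ is a finite set of continuous real-valued $K$-invariant functions on $V$ which separates the $K$-orbits.
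\end{defn}

A separating set with real coefficients is a functional basis. The following upper bound is known~\cite{Duf2008,DK2015}, and we recall its proof.

\begin{lem}\label{lem:upper}
  We have $\gamma(X)\le 2\dim (X\git G)-\dim X^{G}+1$.
\end{lem}

\begin{proof}
  Write $X=X^{G}\oplus X'$ and $d'=\dim X'\git G$. An integrity basis embeds $X'\git G$ in some $\CC^{r}$. The directions of its secant lines form a set of dimension at most $2d'$ in projective space. A generic linear map $\CC^{r}\to\CC^{2d'+1}$ is therefore injective on $X'\git G$. It remains to add linear coordinates on $X^{G}$.
\end{proof}

\subsection{Kempf--Ness sets and slices}

The \emph{Kempf--Ness set} of $X$ and its \emph{link} are
\begin{equation*}
  M(X):=\{x\in X;\ \langle\xi x,x\rangle=0,\ \forall\xi\in\mathfrak{g}\},\qquad L(X):=M(X)\cap S(X).
\end{equation*}
Note that $M(V\otimes\CC)$ contains $V$.

\begin{thm}[Kempf--Ness, Neeman; see \cite{KN1979,Nee1985,Sch1989}]\label{thm:KN}
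  A $G$-orbit is closed if and only if it meets $M(X)$, and the intersection is then a single $K$-orbit. For $v\in M(X)$, we have $G_{v}=(K_{v})^{\CC}$. The map $M(X)/K\to X\git G$ is a homeomorphism. There is a deformation retraction of $X$ onto $M(X)$ which preserves each fibre of $\pi$.
\end{thm}

Given $v\in M(X)$, set $H=K_{v}$ and decompose $X$ under $H$ as
\begin{equation}\label{eq:slice}
  X=\mathfrak{g}v\oplus\CC^{a}\oplus Y,
\end{equation}
where $H$ acts trivially on $\CC^{a}$ and $Y^{H}=0$. We call $(H,a,Y)$ the \emph{slice data} at $v$. They satisfy
\begin{equation}\label{eq:dimensions}
  a+\dim Y-\dim H=\dim X-g,\qquad a\le\dim X^{H}.
\end{equation}
The $H$-module $\mathfrak{g}v\simeq\mathfrak{g}/\mathfrak{g}_{v}$ is the complexification of a real one. Hence $Y$ is self-dual whenever $X$ is.

\begin{thm}[Luna \cite{Lun1973}]\label{thm:luna}
  With these notations, the following hold.
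  \begin{enumerate}
    \item The map $\CC^{a}\times(Y\git H^{\CC})\to X\git G$ induced by $w\mapsto v+w$ is \'etale at the origin. In particular, it is injective near the origin for the usual topology.
    \item If $y\in M(Y)$ is small, the $G$-orbit of $v+y$ is closed and $G_{v+y}=(H_{y})^{\CC}$.
    \item The variety $X\git G$ has a finite partition into locally closed strata. The stratum containing $\pi(v)$ has dimension $a$, and the fibres of $\pi$ above it are isomorphic to $G\times_{H^{\CC}}\cN(Y)$.
  \end{enumerate}
\end{thm}

\section{A Lefschetz theorem for self-dual representations}
\label{sec:lefschetz}

Cohomology is taken with coefficients in an arbitrary field $\FF$. We write $\tH^{i}$ for reduced cohomology, with the convention $\tH^{-1}(\emptyset)=\FF$. When $K$ is trivial, the next result is the classical statement on the link of a variety defined by few equations~\cite{Ham1971,GM1988}.

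\begin{thm}\label{thm:lefschetz}
  Let $X$ be self-dual and let $Z\subset M(X)$ be a nonempty closed subset, stable under multiplication by non-negative real numbers. Suppose that there are $f_{1},\dotsc,f_{N}\in\CC[X]^{G}$ whose common zero set in $M(X)$ coincides with $Z$ near the origin. Then
  \begin{equation*}
    \tH^{i}(Z\cap S(X))=0\qquad\text{for}\quad i<\dim X-g-N-1 .
  \end{equation*}
\end{thm}

Self-duality enters only through the following estimate. It is akin to the virtual smallness of moduli maps for symmetric quivers~\cite{MR2019}.

\begin{lem}\label{lem:small}
  Let $X$ be self-dual and let $\Sigma$ be a locally closed subvariety of a stratum of $X\git G$. Then
  \begin{equation*}
    2\codim\pi^{-1}(\Sigma)\ge\dim X-g-\dim\Sigma .
  \end{equation*}
\end{lem}

\begin{proof}
  Let $(H,a,Y)$ be the slice data of the stratum. By the Hilbert--Mumford criterion, $\cN(Y)$ is a finite union of sets $H^{\CC}\cdot Y_{\lambda}$, where $Y_{\lambda}$ is the sum of the positive weight spaces of a one-parameter subgroup $\lambda$. Since $Y$ is self-dual, $2\dim Y_{\lambda}\le\dim Y$. Moreover, $Y_{\lambda}$ is stable under the parabolic subgroup defined by $\lambda$, whose codimension is at most $\frac12\dim H$. Thus
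  \begin{equation*}
    2\dim\cN(Y)\le\dim Y+\dim H .
  \end{equation*}
  By Theorem~\ref{thm:luna}(3), we have $\codim\pi^{-1}(\Sigma)=(a-\dim\Sigma)+\dim Y-\dim\cN(Y)$. Since $a\ge\dim\Sigma$, twice this number is at least $a-\dim\Sigma+\dim Y-\dim H$. We conclude by~\eqref{eq:dimensions}.
\end{proof}

We also need two standard facts on constructible complexes over a complex algebraic variety~\cite{BBD1982}, \cite[Chapter 5]{Dim2004}.
\begin{itemize}
  \item[(P1)] A complex $\cF$ belongs to ${}^{p}D^{\ge r}$ if and only if, for each stratum $\iota:\Sigma\hookrightarrow X\git G$ of an adapted stratification, $\iota^{!}\cF$ has no cohomology in degrees less than $r-\dim\Sigma$.
  \item[(P2)] If $j$ is the inclusion of an open set $\{f\ne0\}$, the functor $j_{!}j^{*}$ preserves ${}^{p}D^{\ge r}$. This is a form of Artin's vanishing theorem~\cite[4.1.3]{BBD1982}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:lefschetz}]
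  Set $m=\dim X-g$ and $\cK=R\pi_{*}\FF_{X}$. Choose a stratification adapted to $\cK$ which refines that of Theorem~\ref{thm:luna}. For a stratum $\iota:\Sigma\hookrightarrow X\git G$, base change gives $\iota^{!}\cK=R\pi_{*}\tilde\iota^{\,!}\FF_{X}$, where $\tilde\iota$ is the inclusion of $\pi^{-1}(\Sigma)$ in $X$. Since $X$ is smooth, this complex has no cohomology in degrees less than $2\codim\pi^{-1}(\Sigma)$. By Lemma~\ref{lem:small} and (P1), we get $\cK\in{}^{p}D^{\ge m}$.

  Let $j$ be the inclusion in $X\git G$ of the union of the open sets $\{f_{k}\neq0\}$, and set $\cF=j_{!}j^{*}\cK$. For a nonempty $I\subset\{1,\dotsc,N\}$, let $j_{I}$ be the inclusion of $\{\prod_{k\in I}f_{k}\ne0\}$. The Mayer--Vietoris resolution presents $\cF$ as an iterated extension of the complexes $(j_{I})_{!}j_{I}^{*}\cK[\,|I|-1\,]$. By (P2), we get $\cF\in{}^{p}D^{\ge m-N+1}$. Hence the local cohomology of $\cF$ at the point $o=\pi(0)$ vanishes in degrees at most $m-N$. The stalk of $\cF$ at $o$ is zero, so that
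  \begin{equation}\label{eq:punctured}
    \varinjlim_{U\ni o}\ \rH^{i}(U\setminus\{o\};\cF)=\rH^{i+1}_{\{o\}}(\cF)=0\qquad\text{for}\quad i<m-N .
  \end{equation}

  Let $\rho$ be the restriction of $\pi$ to $M(X)$. By Theorem~\ref{thm:KN}, $\rho$ is proper and $\cK=R\rho_{*}\FF_{M(X)}$. The images under $\rho$ of the sets $M(X)\cap\{|x|<\varepsilon\}$ form a basis of neighbourhoods of $o$, and both $M(X)$ and $Z$ are cones. By proper base change, the left-hand side of~\eqref{eq:punctured} is thus $\rH^{i}(L(X),Z\cap S(X))$.

  Finally, $L(X)$ is homotopy equivalent to $X\setminus\cN(X)$ by Theorem~\ref{thm:KN}, and $2\codim\cN(X)\ge m$ by Lemma~\ref{lem:small}. So $\tH^{i}(L(X))=0$ for $i<m-1$. The exact sequence
  \begin{equation*}
    \tH^{i}(L(X))\longrightarrow\tH^{i}(Z\cap S(X))\longrightarrow\rH^{i+1}(L(X),Z\cap S(X))
  \end{equation*}
  ends the proof.
\end{proof}

\begin{defn}
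  Let a compact group $H$ act on a space $E$. The \emph{space of equivalent pairs} of $E$ is
  \begin{equation*}
    D(E):=\{(x,y)\in E\times E;\ Hx=Hy\}.
  \end{equation*}
  The group $H\times H$ acts on it.
\end{defn}

\begin{cor}\label{cor:criterion}
  Let $X$ be self-dual and let $(H,a,Y)$ be the slice data at a point $v\in M(X)$. If $\tH^{i}(D(L(Y)))\neq0$ for some field $\FF$ and some $i\ge-1$, then
  \begin{equation*}
    \gamma(X)\ge2(\dim X-g)-a-i-1 .
  \end{equation*}
\end{cor}

\begin{proof}
  Let $I_{1},\dotsc,I_{N}$ be a separating set. The group $H\times H$ acts on $X'=\CC^{a}\oplus Y\oplus Y$. This representation is self-dual, and $M(X')=\CC^{a}\times M(Y)\times M(Y)$. The polynomials
  \begin{equation*}
    f_{k}(u,x,y):=I_{k}(v+u+x)-I_{k}(v+y)
  \end{equation*}
  are invariants of $X'$. By Theorems~\ref{thm:luna}(1) and~\ref{thm:KN}, their common zero set in $M(X')$ coincides near the origin with the cone $Z=\{0\}\times D(M(Y))$. The set $Z\cap S(X')$ is homeomorphic to $D(L(Y))$. By~\eqref{eq:dimensions}, we have $\dim X'-\dim(H\times H)=2(\dim X-g)-a$, and Theorem~\ref{thm:lefschetz} gives the result.
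\end{proof}

\section{Lower bounds for separating sets}
\label{sec:lower-bounds}

It remains to find slice data for which $a$ is small and the space of equivalent pairs has cohomology in a low degree. We do this in two ways.

\subsection{Representations with small zero weight spaces}

\begin{thm}\label{thm:circle}
  Suppose that $g\ge1$ and that $X$ is self-dual. Let $s$ be the largest dimension of a subspace $X^{T}$, where $T$ is a circle subgroup of $K$. Then
  \begin{equation*}
    \gamma(X)\ge2(\dim X-g)-s-4 .
  \end{equation*}
  If $K$ is a torus, the constant $4$ may be replaced by $2$.
\end{thm}

\begin{proof}
  Consider the points $v\in M(X)$ with infinite isotropy group; the origin is one of them. Choose one for which $H=K_{v}$ has the least dimension, and then the least number of components. Let $(H,a,Y)$ be its slice data. Since $H$ contains a circle, $a\le s$.

  Let $y\in L(Y)$. Then $H_{y}$ is a proper subgroup of $H$. By Theorems~\ref{thm:luna}(2) and~\ref{thm:KN}, its complexification is conjugate to that of the isotropy group of a point of $M(X)$. By the choice of $v$, the group $H_{y}$ is finite.

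  Take $\FF=\RR$ and set $D=D(L(Y))$. The actions of $H$ on $L(Y)$ and of $H\times H$ on $D$ have finite isotropy groups. Their equivariant cohomology is thus the cohomology of their common orbit space $L(Y)/H$. It follows that the diagonal embedding induces an isomorphism
  \begin{equation*}
    \rH^{*}_{H\times H}(D)\longrightarrow\rH^{*}_{H}(L(Y)).
  \end{equation*}
  An invariant inner product on the Lie algebra of $H$ defines a nonzero class $q\in\rH^{4}(BH)$. The class $q\otimes1-1\otimes q$ is nonzero in $\rH^{4}(BH\times BH)$ and it vanishes on the diagonal. Hence its image in $\rH^{4}_{H\times H}(D)$ is zero.

  If $\tH^{i}(D)$ vanished for $-1\le i\le3$, the Serre spectral sequence would show that the map $\rH^{4}(BH\times BH)\to\rH^{4}_{H\times H}(D)$ is injective. So Corollary~\ref{cor:criterion} applies with some $i\le3$. If $K$ is a torus, we can take a nonzero $q\in\rH^{2}(BH)$ instead, and we get $i\le1$.
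\end{proof}

\begin{exa}\label{ex:sharp}
  Both constants are optimal. Let $V$ be the space of $m\ge4$ plane vectors, so that $s=0$. For $\SO(2)$, the quotient is the cone of $m\times m$ matrices of rank at most $1$. Differences of such matrices lie in a cone of dimension $4m-4$, so that $4m-4$ generic linear forms are separating (compare~\cite{CEHV2015,DJ2016}). For $\OO(2)$, the quotient is the cone of symmetric matrices of rank at most $2$, and differences lie in a cone of dimension $4m-6$. Therefore $\gamma(V)=4m-4$ for $\SO(2)$ and $\gamma(V)=4m-6$ for $\OO(2)$.
\end{exa}

\subsection{Representations with arbitrary multiplicities}

For a large family of tensors of low order, $s$ may be a fixed fraction of the dimension, and Theorem~\ref{thm:circle} is then not enough. We replace the characteristic class by a fixed point argument.

\begin{defn}
  A compact Lie group $\Pi$ is a \emph{Smith group} if its identity component $\Pi^{0}$ is a torus, possibly trivial, and if there are subgroups $A\trianglelefteq B\trianglelefteq\Pi/\Pi^{0}$ such that $A$ is a $p$-group, $B/A$ is cyclic and $(\Pi/\Pi^{0})/B$ is a $q$-group, for some primes $p$ and $q$.
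\end{defn}

\begin{lem}[see \cite{Oli1975}]\label{lem:fixed-point}
  Let a Smith group $\Pi$ act linearly on a compact semialgebraic set $C$ which has the integral homology of a point. Then $\Pi$ has a fixed point in $C$.
\end{lem}

\begin{proof}
  The set $C$ is a finite $\Pi$-CW complex~\cite{PS1998}. By Smith theory~\cite{Bre1972}, the fixed set $C_{0}$ of the torus $\Pi^{0}$ is $\ZZ$-acyclic, and $C_{0}^{A}$ is acyclic modulo $p$, hence rationally acyclic. By the Lefschetz formula, $C_{0}^{B}$ has Euler characteristic $1$. The Euler characteristic of $C^{\Pi}$ is then congruent to $1$ modulo $q$.
\end{proof}

\begin{defn}
  Let $V$ be a real representation of $K$ and let $H\subset K$ be a closed subgroup. A \emph{Smith pair} for $H$ is a pair of closed subgroups $P,Q\subset H$ such that
  \begin{enumerate}
    \item $P\times Q$ is a Smith group;
    \item for every $h\in H$, each vector of $V$ fixed by $h^{-1}Ph$ and by $Q$ is fixed by $H$.
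  \end{enumerate}
\end{defn}

\begin{defn}
  The \emph{length} $\ell(V)$ is the largest $\ell$ for which there is a chain $H_{0}\supsetneq\dotsb\supsetneq H_{\ell}$ of pointwise stabilizers, in $K$, of linear subspaces of $V$.
\end{defn}

Note that $\ell(V^{m})=\ell(V)\le\dim V$, where $V^{m}$ is the direct sum of $m$ copies of $V$.

\begin{thm}\label{thm:smith}
  Let $V$ be a real representation of $K$ and set $\kappa=(g+1)(\ell(V)+2)^{2}$. Suppose that every isotropy group $H$ of $V$ with $\dim V^{H}\le\dim V^{K}+\kappa$ has a Smith pair. Then
  \begin{equation*}
    2\dim V-\dim V^{K}-\kappa\ \le\ \gamma(V)\ \le\ 2\dim V-\dim V^{K}+1 .
  \end{equation*}
\end{thm}

The proof uses two lemmas. The first one provides a cohomology class and the second one bounds its degree. For a real representation $W\ne0$ of $H$, set
\begin{equation*}
  C(W):=\{hA;\ h\in H,\ A\text{ symmetric positive semidefinite},\ \tr A=1\}\subset\mathrm{End}(W).
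\end{equation*}
This is a compact semialgebraic set.

\begin{lem}\label{lem:model}
  Let $H$ have a Smith pair, and let $W\subset V$ be a nonzero $H$-stable subspace with $W^{H}=0$. There are a field $\FF$ and a degree $0\le i\le\dim C(W)$ such that
  \begin{equation*}
    \tH^{i}(D(S(W^{r})))\ne0\qquad\text{for all}\quad r\ge\dim W .
  \end{equation*}
\end{lem}

\begin{proof}
  The group $H\times H$ acts on $C(W)$ by $(h_{1},h_{2})\cdot B=h_{1}Bh_{2}^{-1}$. Let $(P,Q)$ be a Smith pair, and suppose that $B=hA$ is fixed by $P\times Q$. Then $P$ fixes the range of $B$ pointwise, and $Q$ fixes the range of $B^{t}$ pointwise. So the range of $A$, which is nonzero, is fixed pointwise by $h^{-1}Ph$ and by $Q$. This contradicts $W^{H}=0$. By Lemma~\ref{lem:fixed-point}, $C(W)$ is not $\ZZ$-acyclic. Hence $\tH^{i}(C(W))\ne0$ for some field and some $i$.

  It is now enough to show that $C(W)$ is a retract of $D(S(W^{r}))$. Identify $W^{r}$ with $\mathrm{Hom}(\RR^{r},W)$. If $x=hy$ and $|y|=1$, then $xy^{t}=h(yy^{t})$ belongs to $C(W)$. This defines a map
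  \begin{equation*}
    D(S(W^{r}))\to C(W),\qquad(x,y)\mapsto xy^{t}.
  \end{equation*}
  Choose $e\in\mathrm{Hom}(\RR^{r},W)$ such that $ee^{t}$ is the identity. The element $hA$ determines $A$ and the restriction of $h$ to the range of $A$. So the map
  \begin{equation*}
    hA\mapsto(h\sqrt{A}\,e,\sqrt{A}\,e)
  \end{equation*}
  is well defined. It is continuous, because $C(W)$ is a quotient of the compact space of pairs $(h,A)$, and it is a section of the previous map.
\end{proof}

The second lemma is proved in Appendix~\ref{sec:proofs}. Here $\rH_{c}^{*}$ denotes cohomology with compact supports.

\begin{lem}\label{lem:gap}
  Let $H$ be a compact Lie group of dimension at most $g$, and let $E$ be a locally closed $H$-stable semialgebraic subset of a real representation. Suppose that chains of isotropy groups of $E$ have length at most $\ell$, and set $c=(g+1)\ell+2g$. Let $-\infty\le\alpha<\beta$. If
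  \begin{equation*}
    \rH^{i}_{c}(E^{J})=0\qquad\text{for}\quad\alpha<i<\beta,
  \end{equation*}
  for every isotropy group $J$ of $E$, then $\rH^{i}_{c}(D(E))=0$ for $\alpha+c<i<\beta$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:smith}]
  The upper bound follows from Lemma~\ref{lem:upper}. For the lower bound, set $\ell=\ell(V)$ and $c=(g+1)\ell+2g$. Observe that
  \begin{equation}\label{eq:kappa}
    \ell(c+g)+(c+2g+1)\le(g+1)\big(\ell(\ell+3)+\ell+4\big)=\kappa .
  \end{equation}

  (1) \emph{Choice of the slice.} Starting from $H_{0}=K$, choose isotropy groups $H_{0}\supsetneq H_{1}\supsetneq\dotsb$ of $V$ such that
  \begin{equation*}
    \dim V^{H_{k+1}}\le\dim V^{H_{k}}+c+g,
  \end{equation*}
  for as long as this is possible. The process stops after at most $\ell$ steps, at a group $H=K_{v}$ with
  \begin{equation}\label{eq:a}
    \dim V^{H}\le\dim V^{K}+\ell(c+g).
  \end{equation}
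  By~\eqref{eq:kappa}, $H$ has a Smith pair. Decompose $V=T_{v}(Kv)\oplus\RR^{a}\oplus W$ orthogonally, with $H$ acting trivially on $\RR^{a}$ and $W^{H}=0$. The slice data of $V\otimes\CC$ at $v$ are $(H,a,Y)$, where $Y=W\otimes\CC$.

  Let $w\in W$ be nonzero and small. By the slice theorem for compact groups, $H_{w}=K_{v+w}$ is an isotropy group of $V$, and it is a proper subgroup of $H$. Since the process has stopped,
  \begin{equation*}
    a+c+g\le\dim V^{H}+c+g<\dim V^{H_{w}}\le g+a+\dim W^{H_{w}} .
  \end{equation*}
  If a subgroup $J\subset H$ fixes $w$, then $W^{J}\supset W^{H_{w}}$. We have thus shown that
  \begin{equation}\label{eq:large}
    W^{J}\ne0\quad\Longrightarrow\quad\dim W^{J}\ge c+1,\qquad\text{for every subgroup } J\subset H .
  \end{equation}

  We claim that $\tH^{i}(D(L(Y)))\ne0$ for some field and some $i\le c$. If $W=0$, this holds with $i=-1$. We assume from now on that $W\neq0$.

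  (2) \emph{A class of low degree.} Take $\FF$ and $i$ as in Lemma~\ref{lem:model}. Choose $r\ge\dim W+\dim C(W)+2$ and set $E=S(W^{r})$, so that $\tH^{i}(D(E))\ne0$. The isotropy groups of $H$ on $E$ are pointwise stabilizers in $K$ of subspaces of $V$ containing $v$. Their chains have therefore length at most $\ell$. Their fixed sets in $E$ are spheres of dimension at least $r-1$. By Lemma~\ref{lem:gap}, with $\alpha=0$ and $\beta=r-1$, the cohomology of $D(E)$ vanishes in degrees strictly between $c$ and $r-1$. Since $i\le\dim C(W)<r-1$, we get $i\le c$.

  (3) \emph{Restriction of the class.} Identifying $Y$ with $W^{2}$, we have equivariant inclusions
  \begin{equation*}
    S(W)\subset L(Y)\subset S(W^{2})\subset E .
  \end{equation*}
  The complement $E'=E\setminus S(W)$ is equivariantly homeomorphic to $W\times S(W^{r-1})$. If $J$ is an isotropy group of $E'$, then $W^{J}\ne0$, and the fixed set of $J$ in $E'$ is homeomorphic to the product of $W^{J}$ and a sphere. By~\eqref{eq:large}, its cohomology with compact supports vanishes in degrees at most $c$. By Lemma~\ref{lem:gap}, with $\alpha=-\infty$ and $\beta=c+1$, we get $\rH^{i}_{c}(D(E'))=0$.

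  Since $D(E')=D(E)\setminus D(S(W))$, the restriction map $\tH^{i}(D(E))\to\tH^{i}(D(S(W)))$ is injective. It factors through $\tH^{i}(D(L(Y)))$, and the claim follows.

  (4) \emph{Conclusion.} Corollary~\ref{cor:criterion} gives $\gamma(V)\ge2\dim V-2g-a-c-1$. Since $a\le\dim V^{H}$, the lower bound follows from~\eqref{eq:a} and~\eqref{eq:kappa}.
\end{proof}

\section{Separating sets for tensors, binary forms and matrices}
\label{sec:applications}

\subsection{Arbitrary families of 2D and 3D tensors}

By a \emph{tensor space of order at most $n$}, we mean a finite direct sum of stable subspaces of spaces of tensors or pseudo-tensors of orders at most $n$, where $n\ge1$. This includes all index symmetries and all coupled constitutive laws.

\begin{thm}\label{thm:tensors}
  Let $K$ be $\SO(2)$, $\OO(2)$, $\SO(3)$ or $\OO(3)$, or more generally any closed subgroup of one of them. Let $V$ be a tensor space of order at most $n$ and let $\nu=\dim V^{K}$. Then
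  \begin{equation*}
    2\dim V-\nu-4(14+\log_{2}n)^{2}\ \le\ \gamma(V)\ \le\ 2\dim V-\nu+1 .
  \end{equation*}
\end{thm}

\begin{proof}
  We view $\OO(2)$ as a subgroup of $\OO(3)=\SO(3)\times\{\pm1\}$. Let us check that every closed subgroup $H$ of $\OO(3)$ contains subgroups $P,Q$ such that $P\times Q$ is a Smith group and such that $h^{-1}Ph$ and $Q$ generate a dense subgroup of $H$, for all $h\in H$. Let $\overline{H}$ be the projection of $H$ to $\SO(3)$. By the classification of the closed subgroups of $\SO(3)$, one of the following cases occurs.
  \begin{enumerate}
    \item $\overline{H}$ preserves an axis. The rotations of $H$ about this axis form a normal subgroup, which is cyclic or a circle, and whose index divides $4$. We take $P=H$ and $Q=1$.
    \item $\overline{H}$ lies in an octahedral group $\mathfrak{S}_{4}$. Intersecting $H$ with the series $(\ZZ/2)^{2}\trianglelefteq\mathfrak{A}_{4}\trianglelefteq\mathfrak{S}_{4}\times\{\pm1\}$, we see that $H$ is a Smith group. We take $P=H$ and $Q=1$.
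    \item $\overline{H}$ is an icosahedral group $\mathfrak{A}_{5}$. Then $H$ is $\mathfrak{A}_{5}$ or $\mathfrak{A}_{5}\times\{\pm1\}$. We take $P=\ZZ/5$, and for $Q$ a Sylow $2$-subgroup. This works because no proper subgroup of $\mathfrak{A}_{5}$ has order divisible by $20$.
    \item $\overline{H}=\SO(3)$. Then $H$ is $\SO(3)$ or $\OO(3)$. We take $P=\SO(2)$, and respectively $Q=\mathfrak{A}_{4}$ or $Q=\mathfrak{A}_{4}\times\{\pm1\}$. This works because a proper infinite closed subgroup of $\SO(3)$ preserves an axis, whereas $\mathfrak{A}_{4}$ does not.
  \end{enumerate}

  It remains to bound $\ell(V)$. The weights of a circle of rotations on tensors of order at most $n$ lie between $-n$ and $n$. Hence tensors fixed by a rotation of order greater than $n$ are fixed by the whole circle. Consider first the case where $K$ is $\OO(2)$ or $\OO(3)$. A finite pointwise stabilizer has then order at most $\max(4n,120)\le120n$, so that a chain contains at most $1+\log_{2}(120n)$ of them. A chain contains at most five infinite closed subgroups. Thus $\ell(V)\le12+\log_{2}n$. The length does not increase when one passes to a subgroup or to a stable subspace, so this bound holds in all cases. Theorem~\ref{thm:smith} applies, with $g\le3$.
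\end{proof}

\subsection{Bidimensional constitutive tensors}

In 2D, Theorem~\ref{thm:circle} and Lemma~\ref{lem:upper} leave only a few possible values.

\begin{cor}\label{cor:2D}
  Let $V$ be a real representation of $K=\SO(2)$ or $K=\OO(2)$ on which $\SO(2)$ acts non-trivially, and let $\nu=\dim V^{K}$. Then $\gamma(V)\le2\dim V-\nu-1$, and
  \begin{enumerate}
    \item $\gamma(V)\ge2\dim V-\nu-4$ if $K=\SO(2)$;
    \item $\gamma(V)\ge2\dim V-\nu-6$ if $K=\OO(2)$ and $V$ has no pseudo-scalar component.
  \end{enumerate}
\end{cor}

\begin{proof}
  The quotient has dimension $\dim V-1$, and $s=\nu$ in both cases.
\end{proof}

Table~\ref{tab:2D} compares these bounds with the minimal integrity bases computed in~\cite{DOADK}.

\begin{table}[h]
  \caption{Minimal integrity bases and minimal separating sets in 2D}
  \label{tab:2D}
  \centering
  \begin{tabular}{lccccc}
    \toprule
                         &          & \multicolumn{2}{c}{$\SO(2)$}  & \multicolumn{2}{c}{$\OO(2)$}  \\
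    $V$                  & $\dim V$ & integrity basis & $\gamma(V)$ & integrity basis & $\gamma(V)$ \\
    \midrule
    Third-order tensors  & 8        & 30              & 12 to 15    & 17              & 10 to 15    \\
    $\Sym^{12}(\RR^{2})$ & 13       & 211             & 21 to 24    & 113             & 19 to 24    \\
    Piezoelectricity law & 15       & 121             & 23 to 26    & 71              & 21 to 26    \\
    \bottomrule
  \end{tabular}
\end{table}

\subsection{Binary forms and harmonic tensors}

\begin{cor}\label{cor:binary}
  For the action of $\SL(2,\CC)$ on binary forms of degree $n\ge3$, we have
  \begin{equation*}
    2n-9\le\gamma\le2n-3,
  \end{equation*}
  and $\gamma\ge2n-8$ if $n$ is odd. For the action of $\SO(3)$ on harmonic tensors of order $n\ge2$, we have $4n-9\le\gamma\le4n-3$.
\end{cor}

\begin{proof}
  For binary forms, $\dim X-g=\dim X\git G=n-2$. We have $s=1$ if $n$ is even and $s=0$ if $n$ is odd. We apply Theorem~\ref{thm:circle} and Lemma~\ref{lem:upper}. The complexification of the space of harmonic tensors of order $n$ is the space of binary forms of degree $2n$.
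\end{proof}

\subsection{Families of matrices}

\begin{thm}\label{thm:matrices}
  Let $U$ be a real representation of $K$ for which $K$ has a Smith pair. Then
  \begin{equation*}
    \gamma(U^{m})=(2\dim U-\dim U^{K})\,m+O(1),
  \end{equation*}
  where the error is bounded independently of $m$. In particular, $\gamma$ is equal to
  \begin{enumerate}
    \item $(2p^{2}-1)m+O_{p}(1)$, for $m$ matrices of size $p$ under conjugation by $\GL(p,\CC)$;
    \item $(p^{2}+p-1)m+O_{p}(1)$, for $m$ symmetric matrices of size $p$ under $\OO(p,\CC)$;
    \item $2m\dim\mathfrak{g}+O_{\mathfrak{g}}(1)$, for $m$ elements of a simple Lie algebra $\mathfrak{g}$ under the adjoint group.
  \end{enumerate}
\end{thm}

\begin{proof}
  For $V=U^{m}$, the number $\kappa$ of Theorem~\ref{thm:smith} does not depend on $m$. An isotropy group $H\ne K$ satisfies $\dim V^{H}\ge\dim V^{K}+m$. So Theorem~\ref{thm:smith} applies as soon as $m>\kappa$.

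  In the three examples, we take $Q=1$ and a Smith group $P$ such that $U^{P}=U^{K}$. In (1), $K=\mathrm{U}(p)$ acts on Hermitian matrices, and in (2), $K=\OO(p)$ acts on real symmetric matrices. In both cases, $P$ is generated by the diagonal matrices of $K$ and a cyclic permutation of the $p$ coordinates. It fixes only the scalar matrices. In (3), $U$ is the compact real form of $\mathfrak{g}$, and $P$ is generated by a maximal torus and a representative of a Coxeter element. It fixes no nonzero vector, because a Coxeter element has no eigenvalue $1$ on the Cartan subalgebra.
\end{proof}

\section{Functional bases for real tensors}
\label{sec:real}

A functional basis need not separate complex orbits, so the previous lower bounds do not apply to it. We obtain a weaker bound from two results on real projective spaces.
\begin{itemize}
  \item If there is a continuous map $S^{k}\times S^{k}\to S^{j}$ which is odd in each variable, with $j>k$, then $\RP^{k}$ immerses in $\RR^{j}$~\cite{AGJ1972}.
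  \item Let $\alpha(t)$ be the number of ones in the binary expansion of $t$. Then $\RP^{2(t+\alpha(t)-1)}$ does not immerse in $\RR^{4t-2\alpha(t)}$~\cite{Dav1984}. Taking $t=\lfloor k/2\rfloor-\lceil\log_{2}k\rceil$, we see that an immersion of $\RP^{k}$ in $\RR^{j}$ requires $j\ge2k-O(\log k)$.
\end{itemize}

\begin{thm}\label{thm:real}
  Let $V=\Sym^{n}(\RR^{p})$ be the space of totally symmetric tensors of order $n$, with $p=2$ or $p=3$, and let $K=\OO(p)$. Every functional basis of $V$ has at least $(3/2-o(1))\dim V$ elements, as $n\to\infty$.
\end{thm}

\begin{proof}
  We identify $V$ with the homogeneous polynomials of degree $n\ge3$. Let $\sigma$ be the reflection $x_{p}\mapsto-x_{p}$. For $p=2$, take $v=x_{1}^{n-2}(x_{1}^{2}+2x_{2}^{2})$. For $p=3$, take $v=l_{1}l_{2}l_{3}^{n-2}$, where the $l_{k}$ are generic linear forms in $x_{1},x_{2}$. Then $K_{v}$ is $\{1,\sigma\}$ if $n$ is odd and $\{\pm1,\pm\sigma\}$ if $n$ is even. In both cases it acts on $V$ through $\{1,\sigma\}$.

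  Write the normal space to the orbit at $v$ as $\RR^{a}\oplus\RR^{b}$, where $\sigma$ acts by $1$ and $-1$ respectively. We have $a+b=\dim V-g$. The trace of $\sigma$ on $V$ is $0$ or $1$ if $p=2$, and $\lfloor n/2\rfloor+1$ if $p=3$. Hence $b=(1/2+o(1))\dim V$.

  Let $f:V\to\RR^{N}$ be a functional basis, and extend it by zeros to a map into $\RR^{N'}$, where $N'=\max(N,a+b+1)$. For $u$ in the closed unit ball $B^{a}$ of $\RR^{a}$ and $x,y\in S^{b-1}$, set $t=1-|u|$ and
  \begin{equation*}
    \varphi(u,x,y)=f\big(v+\varepsilon(u+t(x+y))\big)-f\big(v+\varepsilon(-u+t(x-y))\big).
  \end{equation*}
  The vectors $u+t(x+y)$ and $-u+t(x-y)$ are never in the same $K_{v}$-orbit. By the slice theorem, $\varphi$ does not vanish if $\varepsilon$ is small, and we normalize it to take values in $S^{N'-1}$. It satisfies
  \begin{equation*}
    \varphi(-u,x,-y)=\varphi(-u,-x,y)=-\varphi(u,x,y).
  \end{equation*}
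  For $|u|=1$, it is an odd map $S^{a-1}\to S^{N'-1}$ independent of $(x,y)$. Since $a<N'$, we may assume after an equivariant homotopy that this map is the standard inclusion.

  Let $\Omega$ be the space of maps $\theta:B^{a}\to S^{N'-1}$ which extend this inclusion, with the involution $\theta(u)\mapsto-\theta(-u)$. Then $\varphi$ defines a map $S^{b-1}\times S^{b-1}\to\Omega$ which is equivariant in each variable. Set $j=N'-a-1\ge b$. The equivariant map
  \begin{equation*}
    S^{j}\to\Omega,\qquad z\mapsto\big(u\mapsto(u,\sqrt{1-|u|^{2}}\,z)\big),
  \end{equation*}
  is the $a$-fold suspension map, up to homotopy equivalence. It is $(2j-1)$-connected by Freudenthal's theorem. The group $(\ZZ/2)^{2}$ acts freely on $S^{b-1}\times S^{b-1}$, which has dimension less than $2j-1$. Our map therefore lifts, up to equivariant homotopy, to a map $S^{b-1}\times S^{b-1}\to S^{j}$ which is odd in each variable.

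  It follows that $j\ge2b-O(\log b)$. For large $n$ this forces $N'=N$, and
  \begin{equation*}
    N\ge a+2b-O(\log b)=(3/2-o(1))\dim V. \qedhere
  \end{equation*}
\end{proof}

\section{Conclusion}

Corollary~\ref{cor:criterion} reduces lower bounds for separating sets of self-dual representations to the cohomology of a compact space of equivalent pairs. Theorems~\ref{thm:circle} and~\ref{thm:smith} provide the required classes. Together they determine the minimal cardinality of a separating set up to an additive constant for binary forms, for representations of $\SO(2)$ and for families of matrices of a given size. For arbitrary families of 2D or 3D tensors of order at most $n$, they determine it up to $O(\log^{2}n)$. In all these cases, each scalar component costs one invariant and each remaining dimension costs two.

Two questions remain open. The first is whether the formula of Theorem~\ref{thm:matrices} holds for every compact group. Our proof shows that it does whenever $C(W)$ is not $\ZZ$-acyclic, where $W$ is the orthogonal complement of $U^{K}$ in a sum of copies of $U$. For finite groups, this is close to the question of Brown settled in~\cite{SW2016}. The second is to find the exact factor, between $3/2$ and $2$, for functional bases of real fabric tensors.

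\appendix

\section{Proof of Lemma~\ref{lem:gap}}
\label{sec:proofs}

We use two elementary properties of cohomology with compact supports.
\begin{enumerate}
  \item[(a)] Suppose that a locally compact space has a finite filtration by closed subsets, and that $\rH^{i}_{c}$ vanishes for each successive difference. Then it vanishes for the whole space.
  \item[(b)] Consider a fibre bundle over a compact base of dimension at most $b$. If $\rH^{i}_{c}$ of the fibre vanishes for $\alpha<i<\beta$, then $\rH^{i}_{c}$ of the total space vanishes for $\alpha+b<i<\beta$. This follows from the Leray spectral sequence.
\end{enumerate}

For an isotropy group $J$ of $E$, let $E_{J}$ be the set of points whose isotropy group is exactly $J$, and let $E_{(J)}=H\cdot E_{J}$. There are finitely many sets $E_{(J)}$. Ordered so that larger isotropy groups come first, they are the successive differences of a filtration of $E$ by closed subsets. If $N(J)$ is the normalizer of $J$ in $H$, then
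\begin{equation*}
  E_{(J)}\simeq H\times_{N(J)}E_{J}
\end{equation*}
is a bundle with fibre $E_{J}$ over the space $H/N(J)$ of conjugates of $J$~\cite{Bre1972}.

Let $\delta(J)\le\ell$ be the largest length of an increasing chain of isotropy groups of $E$ starting at $J$. We show by induction on $\delta(J)$ that
\begin{equation}\label{eq:induction}
  \rH^{i}_{c}(E_{J})=0\qquad\text{for}\quad\alpha+(g+1)\delta(J)<i<\beta .
\end{equation}
The set $F=E^{J}\setminus E_{J}$ is closed in $E^{J}$. If $\delta(J)=0$, it is empty and~\eqref{eq:induction} is the hypothesis. In general, $F$ is filtered by closed subsets with successive differences $E^{J}\cap E_{(J')}$, where $J'\supsetneq J$. Such a difference is the restriction of the bundle $E_{(J')}$ to the set of conjugates of $J'$ which contain $J$. This base is compact, of dimension at most $g$, and $\delta(J')\le\delta(J)-1$. By the induction hypothesis, (b) and (a), we get
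\begin{equation*}
  \rH^{i}_{c}(F)=0\qquad\text{for}\quad\alpha+(g+1)\delta(J)-1<i<\beta .
\end{equation*}
The exact sequence $\rH^{i-1}_{c}(F)\to\rH^{i}_{c}(E_{J})\to\rH^{i}_{c}(E^{J})$ now gives~\eqref{eq:induction}.

Finally, $D(E)$ is filtered by closed subsets with successive differences $D(E_{(J)})$. Set
\begin{equation*}
  \Gamma_{J}=\{(h_{1},h_{2})\in N(J)\times N(J);\ h_{2}^{-1}h_{1}\in J\}.
\end{equation*}
This group acts on $E_{J}$ through either factor. The map $((h_{1},h_{2}),x)\mapsto(h_{1}x,h_{2}x)$ induces a proper continuous bijection, hence a homeomorphism,
\begin{equation*}
  (H\times H)\times_{\Gamma_{J}}E_{J}\simeq D(E_{(J)}).
\end{equation*}
So $D(E_{(J)})$ is a bundle with fibre $E_{J}$ over a compact manifold of dimension at most $2g$. By~\eqref{eq:induction}, (b) and (a), we obtain $\rH^{i}_{c}(D(E))=0$ for $\alpha+(g+1)\ell+2g<i<\beta$. \qed

\begin{thebibliography}{99}

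\bibitem{AGJ1972}
J.~Adem, S.~Gitler, and I.~M. James.
On axial maps of a certain type.
\emph{Bol. Soc. Mat. Mexicana}, 17:59--62, 1972.

\bibitem{Bar1970}
W.~Barth.
Transplanting cohomology classes in complex-projective space.
\emph{Amer. J. Math.}, 92:951--967, 1970.

\bibitem{BBD1982}
A.~Beilinson, J.~Bernstein, and P.~Deligne.
Faisceaux pervers.
\emph{Ast\'erisque}, 100, 1982.

\bibitem{Bre1972}
G.~E. Bredon.
\emph{Introduction to Compact Transformation Groups}.
Academic Press, 1972.

\bibitem{Bro2000}
K.~S. Brown.
The coset poset and probabilistic zeta function of a finite group.
\emph{J. Algebra}, 225:989--1012, 2000.

\bibitem{CEHV2015}
A.~Conca, D.~Edidin, M.~Hering, and C.~Vinzant.
An algebraic characterization of injectivity in phase retrieval.
\emph{Appl. Comput. Harmon. Anal.}, 38:346--356, 2015.

\bibitem{Dav1984}
D.~M. Davis.
A strong non-immersion theorem for real projective spaces.
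\emph{Ann. of Math.}, 120:517--528, 1984.

\bibitem{DK2015}
H.~Derksen and G.~Kemper.
\emph{Computational Invariant Theory}.
Springer, second edition, 2015.

\bibitem{DOADK}
B.~Desmorat, M.~Olive, N.~Auffray, R.~Desmorat, and B.~Kolev.
Computation of minimal covariants bases for 2D coupled constitutive laws.
arXiv preprint, 2020, revised 2023.

\bibitem{Dim2004}
A.~Dimca.
\emph{Sheaves in Topology}.
Springer, 2004.

\bibitem{Duf2008}
E.~Dufresne.
\emph{Separating Invariants}.
PhD thesis, Queen's University, 2008.

\bibitem{Duf2009}
E.~Dufresne.
Separating invariants and finite reflection groups.
\emph{Adv. Math.}, 221:1979--1989, 2009.

\bibitem{DJ2015}
E.~Dufresne and J.~Jeffries.
Separating invariants and local cohomology.
\emph{Adv. Math.}, 270:565--581, 2015.

\bibitem{DJ2016}
E.~Dufresne and J.~Jeffries.
Mapping toric varieties into low dimensional spaces.
arXiv preprint, 2016.

\bibitem{DG2025}
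N.~Dym and S.~J. Gortler.
Low-dimensional invariant embeddings for universal geometric learning.
\emph{Found. Comput. Math.}, 25, 2025.

\bibitem{Elm2022}
J.~Elmer.
The separating variety for $2\times2$ matrix invariants.
arXiv:2202.05717, 2022.

\bibitem{Elm2025}
J.~Elmer.
The separating variety for matrix invariants.
arXiv preprint, 2025.

\bibitem{GM1988}
M.~Goresky and R.~MacPherson.
\emph{Stratified Morse Theory}.
Springer, 1988.

\bibitem{Ham1971}
H.~Hamm.
Lokale topologische Eigenschaften komplexer R\"aume.
\emph{Math. Ann.}, 191:235--252, 1971.

\bibitem{Kad2011}
H.~Kadish.
Counting generating invariants under semisimple group and torus actions.
arXiv:1106.2762, 2011.

\bibitem{KN1979}
G.~Kempf and L.~Ness.
The length of vectors in representation spaces.
In \emph{Algebraic Geometry}, Lecture Notes in Math. 732, pages 233--243. Springer, 1979.

\bibitem{Lun1973}
D.~Luna.
Slices \'etales.
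\emph{M\'em. Soc. Math. France}, 33:81--105, 1973.

\bibitem{MR2019}
S.~Meinhardt and M.~Reineke.
Donaldson--Thomas invariants versus intersection cohomology of quiver moduli.
\emph{J. Reine Angew. Math.}, 754:143--178, 2019.

\bibitem{Nee1985}
A.~Neeman.
The topology of quotient varieties.
\emph{Ann. of Math.}, 122:419--459, 1985.

\bibitem{Oli1975}
R.~Oliver.
Fixed-point sets of group actions on finite acyclic complexes.
\emph{Comment. Math. Helv.}, 50:155--177, 1975.

\bibitem{PS1998}
D.~H. Park and D.~Y. Suh.
Semialgebraic $G$ CW complex structure of semialgebraic $G$ spaces.
\emph{J. Korean Math. Soc.}, 35:371--386, 1998.

\bibitem{Sch1989}
G.~W. Schwarz.
The topology of algebraic quotients.
In \emph{Topological Methods in Algebraic Transformation Groups}, Progr. Math. 80, pages 135--151. Birkh\"auser, 1989.

\bibitem{SW2016}
J.~Shareshian and R.~Woodroofe.
Order complexes of coset posets of finite groups are not contractible.
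\emph{Adv. Math.}, 291:758--773, 2016.

\bibitem{WP1964}
A.~Wineman and A.~Pipkin.
Material symmetry restrictions on constitutive equations.
\emph{Arch. Rational Mech. Anal.}, 17:184--214, 1964.

\end{thebibliography}

\end{document}
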